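\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Fp{\mathbb{F}_p}
\def\Gm{\mathbb{G}_m}
\def\Qb{\overline{\mathbb{Q}}}
\def\O{\mathscr{O}}
\def\D{\mathscr{D}}
\def\N{\mathscr{N}}
\def\V{\mathscr{V}}
\def\W{\mathscr{W}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\Mel{\mathfrak{M}}
\def\del{\partial}
\def\GL{\mathrm{GL}}
\def\Gal{\mathrm{Gal}}
\def\Curv{\mathrm{Curv}}
\def\Sing{\mathrm{Sing}}
\def\Cok{\mathrm{Cok}}
\def\gr{\mathrm{gr}}

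\begin{document}
\title{Curvatures of difference modules and generic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogue of the Grothendieck--Katz $p$-curvature conjecture
for linear difference equations with the shift $x\mapsto x+1$, which is known
to fail in general. For each subgroup $\Lambda\subset\C$ containing $\Z$,
it is proved that the analogue holds in all ranks for the equations with
singularities in $\Lambda$ if and only if it holds in rank one, and these
subgroups are determined. We also explain the failure for rational
singularities by means of Mellin transforms of connections on the projective
line minus three points.
\end{abstract}
\maketitle

\section{Introduction}

In his work \cite{Katz82} on a conjecture of A. Grothendieck, N. Katz proposed
to recover the Lie algebra of the Galois group of a linear differential
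equation from the $p$-curvatures of its reductions modulo primes.
The conjecture is still open, but its counterpart for $q$-difference equations
is a theorem of L. Di Vizio \cite{DV}. For difference equations with the shift
$x\mapsto x+1$, M. van der Put and M. F. Singer \cite[Chapter 5]{PS} observed
that the literal counterpart fails already in rank one.

In this paper, we answer the question left by their observation: when do the
curvatures of such an equation determine its Galois group? Once the
singularities are confined to a subgroup of $\C$, the obstruction in rank one
turns out to be the only one.

In \S\ref{Intro recall}, we recall the known statements. The main theorem is
stated in \S\ref{Intro main}. The modules responsible for the failure are
described in \S\ref{Intro geometric}, and the questions which we leave open are
collected in \S\ref{Intro further}.

\subsection{Curvatures of differential and difference equations}\label{Intro recall}
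Let $(V,\nabla)$ be a connection on an open subset of the affine line over a
number field. Its reduction modulo a prime $\p$ over $p$ has the $p$-curvature
$\psi_\p=\nabla_{\del}^{\,p}$, where $\del$ is the derivation in the coordinate.
Grothendieck's conjecture says that $V$ has a full set of algebraic solutions
if $\psi_\p=0$ for almost all $\p$. Katz's conjecture, which is equivalent to
it, says that the Lie algebra of the generic Galois group is the smallest
algebraic Lie algebra whose reductions contain almost all $\psi_\p$.
The $q$-analogue \cite{DV} (see also \cite{DVH}) describes the generic Galois
group itself in this way.

Now consider a difference equation
\begin{align}\label{equation}
Y(x+1)=Y(x)A(x),\qquad A\in\GL_d(\C(x)).
\end{align}
Its coefficients lie in a finitely generated subring of $\C$, and we can reduce
it modulo a maximal ideal $\m$ of this ring. If $p$ is the residue
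characteristic, the \textit{curvature} is
\begin{align*}
\Psi_\m\coloneqq A(x)A(x+1)\cdots A(x+p-1)\mod \m .
\end{align*}
By Hilbert's Theorem 90, we have $\Psi_\m=1$ if and only if the reduced equation
has a rational fundamental solution. The equation
\begin{align}\label{half}
y(x+1)=\frac{x+1/2}{x}\,y(x)
\end{align}
for $\Gamma(x+1/2)/\Gamma(x)$ has curvature $1$ modulo every odd prime,
although it has no non-zero rational solution.

The theory in characteristic $p$, and the comparison with characteristic zero in
rank one, are due to van der Put and Singer \cite[Chapter 5]{PS}.
Zhou and van Hoeij \cite{ZH} proved that, in characteristic $p$, the denominator
of the characteristic polynomial of the curvature gives the true singularities
of a recurrence operator. See \cite{BCS} for the computation of this polynomial,
and \cite{TV} for eigenvectors of the curvatures of some geometric equations.
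We know of no earlier general result which recovers the rational solvability or
the Galois group of (\ref{equation}) from its curvatures when $d>1$.

\subsection{The main theorem}\label{Intro main}
Let $M$ be the difference module over $\C(x)$ given by (\ref{equation}).
It is called \textit{trivial} if (\ref{equation}) has a solution in
$\GL_d(\C(x))$. We say that it has \textit{trivial curvatures} if $\Psi_\m=1$
for almost all $\m$ (see \S\ref{reductions}).
Let $\Gal(M)\subset\GL(M)$ be the generic Galois group, and let $\Curv(M)$ be the
smallest algebraic subgroup of $\GL(M)$ whose reductions contain almost all
$\Psi_\m$ (see \S\ref{groups}).

Let $\Lambda$ be an additive subgroup of $\C$ containing $\Z$.
We say that $M$ \textit{has singularities in} $\Lambda$ if, in some basis, all
finite poles of $A$ and $A^{-1}$ belong to $\Lambda$.

\begin{theorem}[see also Theorem \ref{separated theorem}]\label{main theorem}
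The following conditions on $\Lambda$ are equivalent.
\begin{enumerate}
\item $\Gal(M)=\Curv(M)$ for every $M$ with singularities in $\Lambda$.
\item Every $M$ with singularities in $\Lambda$ and trivial curvatures is trivial.
\item Every $M$ of rank one with singularities in $\Lambda$ and trivial
curvatures is trivial.
\item There exists $g\in\Gal(\Qb/\Q)$ such that the only algebraic elements of
$\Lambda$ fixed by $g$ are the integers.
\end{enumerate}
\end{theorem}

Condition (4) holds for $\Lambda=\Z$. Hence the analogues of both conjectures are
true for every recurrence whose leading and trailing coefficients have only
integer roots, in any order and with no assumption at infinity.
It also holds for $\Z+\Z a_1+\dots+\Z a_n$ when $1,a_1,\dots,a_n$ are linearly
independent over $\Qb$. For the ring of integers of a Galois number field $K$, it
holds if and only if $K/\Q$ is cyclic.

For an arbitrary $M$, we show that $\Curv(M)$ is normal in $\Gal(M)$, and that it
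is the kernel of the action on the modules with trivial curvatures which can be
constructed from $M$ (Proposition \ref{kernel}).

\subsection{Geometric construction}\label{Intro geometric}
We next consider $\Lambda=\Q$, where the conditions of
Theorem \ref{main theorem} fail. One might expect that the failure is accounted
for by quotients of gamma functions as in (\ref{half}). This is not the case.

\subsubsection{Mellin transforms}
Put $U\coloneqq\P^1\setminus\{0,1,\infty\}$. A connection on $U$ is called
\textit{globally nilpotent} if almost all of its $p$-curvatures are nilpotent.
Let $\Mel$ denote the algebraic Mellin transform of Loeser and Sabbah \cite{LS},
recalled in \S\ref{Mellin preliminary}.

\begin{theorem}[Theorem \ref{Mellin theorem}]
A difference module has singularities in $\Q$ and unipotent curvatures if and
only if it is isomorphic to $\Mel(\N)$ for a holonomic $\D$-module $\N$ on $\Gm$
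whose restriction to $U$ is a globally nilpotent connection.
\end{theorem}

\subsubsection{Trivial curvatures and an example}
To any connection $V$ on the projective line minus three points, we attach a
difference module $M(V)$, defined as a twisted de Rham cohomology group.

\begin{theorem}[Theorem \ref{construction theorem}]
The module $M(V)$ has trivial curvatures if and only if almost all
$p$-curvatures of $V$ vanish. In this case it has singularities in $\Q$.
\end{theorem}

Grothendieck's conjecture reduces to such connections (see \cite{Andre04},
\cite{Tang}), and its conclusion for $V$ can be read off from $M(V)$
(Corollary \ref{classical}). In this sense, the classification of the
counterexamples for $\Lambda=\Q$ contains the conjecture for differential
equations.

As an explicit example, the module given by
\begin{align*}
A(x)=\begin{pmatrix}1&0\\ \frac{1}{3x}&1\end{pmatrix}
\begin{pmatrix}1&\frac{2}{6x+3}\\0&1\end{pmatrix}
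\end{align*}
is irreducible over $\C(x)$, while its reduction modulo every prime $p\geq5$ is
trivial (see \S\ref{examples}).

\subsection{Further direction}\label{Intro further}
We do not prove any new case of the conjecture for differential equations.
We also leave one question on difference equations open. If the singularities
are confined to a finite subset of $\C/\Z$ instead of a subgroup,
Theorem \ref{separated theorem} gives a sufficient condition on the subset.
We do not know whether it is enough to assume that the subset supports no
counterexample of rank one.

\subsection{Notations}
We put $F\coloneqq\C(x)$ and $\sigma(f)(x)\coloneqq f(x+1)$.
For $a\in\C\cup\{\infty\}$, $\O_a\subset F$ denotes the local ring at $a$.
The degree of a rational function is the order of its pole at $\infty$.
For $g\in\Gal(\Qb/\Q)$, $\Qb^g\subset\C$ denotes the fixed field of $g$.
In characteristic $p$, we put $y\coloneqq x^p-x$.

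\section{Difference modules and their curvatures}

\subsection{Reductions}\label{reductions}
A \textit{difference module} is a finite dimensional $F$-vector space $M$ with a
$\sigma$-semilinear bijection $T\colon M\to M$. It is \textit{trivial} if it is
spanned by vectors fixed by $T$. Given a basis $e=(e_1,\dots,e_d)$, we write
$Te=eA$. Then
\begin{align*}
T^ne=eA_n,\qquad A_n(x)\coloneqq A(x)A(x+1)\cdots A(x+n-1)\qquad(n\geq0).
\end{align*}
Direct sums, tensor products and duals are defined as usual.

Throughout the paper, $R$ denotes a finitely generated subring of $\C$.
Let $F_R\subset F$ be the localization of $R[x]$ at the monic polynomials.
It is stable under $\sigma^{\pm1}$, and $F=\bigcup_RF_R$. Hence any finite amount
of data over $F$ is defined over some $F_R$. For a maximal ideal $\m\subset R$,
we denote the finite field $R/\m$ by $k$ and its characteristic by $p$.
We have $F_R/\m F_R=k(x)$. Reductions are denoted by a bar or by the subscript $k$.

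\begin{definition}
Assume that $A\in\GL_d(F_R)$. The \textit{curvature} of $M$ at $\m$ is the
$k(x)$-linear automorphism $\Psi_\m\coloneqq T^p$ of $M_k$. Its matrix is
$\overline{A}_p$.
\end{definition}

We say that a statement holds \textit{for almost all} $\m$ if, for some $R$ over
which the data are defined, it holds for every maximal ideal of $R$.
If $R\subset R'$, a maximal ideal of $R'$ contracts to a maximal ideal of $R$,
and our statements are not affected by extensions of $k$. Therefore we may always
enlarge $R$. In particular, we may assume that finitely many given non-zero
complex numbers are units of $R$, and that $p$ exceeds a given bound.
For data defined over a number field, the expression has the usual meaning
``for all but finitely many primes''.

We say that $M$ has \textit{trivial} (resp.\ \textit{unipotent})
\textit{curvatures} if $\Psi_\m$ is the identity (resp.\ unipotent) for almost
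all $\m$. These properties do not depend on the basis.

\begin{example}[Rank one]\label{rank one}
Let $M_r$ be the module given by $Te=re$, where $r=\prod_a(x-a)^{n_a}$.
Since $\prod_{j\in\Fp}(x+j-\bar a)=y-(\bar a^p-\bar a)$, we have
\begin{align}\label{rank one curvature}
\Psi_\m=\prod_a\bigl(y-(\bar a^p-\bar a)\bigr)^{n_a}.
\end{align}
The element $\mathrm{div}(M_r)\coloneqq\sum_an_a[a]$ of the group ring
$\Z[\C/\Z]$ is unchanged when $r$ is multiplied by $\sigma(f)/f$ with
$f\in F^\times$. Hence it depends only on the isomorphism class of $M_r$.
\end{example}

\subsection{Singular classes}
We recall the notion of a finite singularity in a form suitable for us
(cf.\ \cite{vH}, \cite{ABH}).
Fix a basis $e$ of $M$, and let $P(A)\subset\C$ be the set of poles of $A$ and
$A^{-1}$. Let $L$ be the $\C[x]$-lattice spanned by $e$, and put
$L_a\coloneqq\O_aL$.

For $a\in\C$ and $n\in\Z$, the set $T^n(L_{a+n})$ is the $\O_a$-lattice with the
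basis $T^ne$. Since $T^{n+1}e=(T^ne)A(x+n)$, we have
\begin{align}\label{step}
T^{n+1}(L_{a+n+1})=T^n(L_{a+n})\iff a+n\notin P(A).
\end{align}
Hence $T^n(L_{a+n})$ takes a constant value $L_a^+$ for $n\gg0$, and a constant
value $L_a^-$ for $n\ll0$. We have $T(L^\pm_{a+1})=L^\pm_a$.
Any two $\C[x]$-lattices agree at all but finitely many points, so that
$L_a^\pm$ do not depend on the basis.

\begin{definition}
We set $\Sing(M)\coloneqq\{a+\Z\in\C/\Z\mid L_a^+\neq L_a^-\}$.
\end{definition}

By (\ref{step}), $\Sing(M)$ is contained in the image of $P(A)$. In particular,
it is finite.

\begin{lemma}\label{singular}
The following hold.
\begin{enumerate}
\item There is a basis of $M$ such that the image of $P(A)$ in $\C/\Z$ is
$\Sing(M)$.
\item For $S\subset\C/\Z$, the condition $\Sing(M)\subset S$ is preserved by
direct sums, tensor products, duals, submodules and quotients.
\end{enumerate}
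\end{lemma}
\begin{proof}
(1) Put $L'_a\coloneqq L_a^+=L_a^-$ if $a+\Z\notin\Sing(M)$, and
$L'_a\coloneqq L_a$ otherwise. By (\ref{step}), we have $L_a^+=L_a$ if
$P(A)\cap(a+\Z_{\geq0})=\emptyset$, and $L_a^-=L_a$ if
$P(A)\cap(a+\Z_{<0})=\emptyset$. One of these conditions holds for all but
finitely many $a$. Hence the $L'_a$ are the localizations of a $\C[x]$-lattice
$L'$. We have $T(L'_{a+1})=L'_a$ whenever $a+\Z\notin\Sing(M)$, and so any basis
of $L'$ has the required property.

(2) The formation of $L_a^\pm$ commutes with direct sums, tensor products and
duals. For a submodule $M'$, the lattice $L\cap M'$ gives $L_a^\pm\cap M'$.
For a quotient, the image of $L$ gives the images of $L_a^\pm$.
\end{proof}

Thus $M$ has singularities in $\Lambda$ if and only if
$\Sing(M)\subset\Lambda/\Z$.

\subsection{Two algebraic groups}\label{groups}
A \textit{construction} of $M$ is a finite direct sum of modules
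$M^{\otimes i}\otimes(M^\vee)^{\otimes j}$ with $i,j\geq0$.
It is both a difference module and a representation of the $F$-group $\GL(M)$.
Its curvature is the action of $\Psi_\m$ in this representation.

\begin{definition}[cf.\ \cite{Katz82}, \cite{Andre01}, \cite{DV}]
The \textit{generic Galois group} $\Gal(M)$ is the algebraic subgroup of $\GL(M)$
which stabilizes every difference submodule of every construction of $M$.
\end{definition}

Over an algebraic closure of $F$, it becomes isomorphic to the Picard--Vessiot
group of $M$ (see \cite{Andre01}), but we will not use this fact.

Let $H\subset\GL(M)$ be an algebraic subgroup defined over $F$. We say that $H$
\textit{contains the curvatures} if, for each element of the ideal of $H$, its
reduction vanishes at $\Psi_\m$ for almost all $\m$. It is enough to check this
for a finite set of equations of $H$. The property is preserved by finite
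intersections, so that the following definition makes sense by noetherianity.

\begin{definition}
The \textit{curvature group} $\Curv(M)$ is the smallest algebraic subgroup of
$\GL(M)$ which contains the curvatures.
\end{definition}

The group $\Gal(M)$ is the stabilizer of finitely many difference submodules,
whose reductions are stable under $T^p$. Hence $\Curv(M)\subset\Gal(M)$.

\section{Curvature groups and Galois groups}

\subsection{Statement for separated sets}
Since $\Z\subset\Qb^g$, the condition $\alpha\in\Qb^g$ makes sense for
$\alpha\in\C/\Z$.

\begin{definition}
Let $S\subset\C/\Z$ be a finite set. An element $\alpha\in S$ is
\textit{isolated} in $S$ if there exists $g\in\Gal(\Qb/\Q)$ such that
$\alpha'-\alpha\notin\Qb^g$ for all $\alpha'\in S\setminus\{\alpha\}$.
The set $S$ is \textit{separated} if each non-empty subset $S'\subset S$ has an
element which is isolated in $S'$.
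\end{definition}

\begin{theorem}\label{separated theorem}
Assume that $\Sing(M)$ is separated. Then
\begin{enumerate}
\item $M$ is trivial if and only if it has trivial curvatures, and
\item $\Gal(M)=\Curv(M)$.
\end{enumerate}
\end{theorem}
We complete the proofs of this theorem and of Theorem \ref{main theorem} in
\S\ref{end of proof}.

\subsection{Isolated classes}

\begin{lemma}\label{Chebotarev}
Let $g\in\Gal(\Qb/\Q)$ and $c_1,\dots,c_s\in R\setminus\Qb^g$. Then $R$ has a
maximal ideal $\m$ such that $\bar c_i\notin\Fp$ for all $i$.
\end{lemma}
\begin{proof}
Let $K$ be a Galois number field containing those $c_i$ which are algebraic, and
let $O_K$ be its ring of integers. Enlarging $R$, we may assume that
$O_K\subset R$, and that the discriminant of $K$, a common denominator of the
algebraic $c_i$, and the corresponding numbers $g(c_i)-c_i$ are units of $R$.
By generic flatness, after localizing $R$, we may also assume that $R$ is flat
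over the polynomial ring $\Z[c_i]$ for each transcendental $c_i$.

We have $R/\p R\neq0$ for all but finitely many primes $\p$ of $O_K$.
By the Chebotarev density theorem, we can take such a $\p$ whose Frobenius element
is $g_{|K}$. Let $p$ be its residue characteristic. If $c_i$ is algebraic, then
$c_i^p-c_i\equiv g(c_i)-c_i$ is a unit of $R/\p R$. If $c_i$ is transcendental,
then $c_i^p-c_i$ is not a zero divisor in $R/pR$ by flatness. The same holds in
$R/\p R$, which is a direct factor of $R/pR$ because $p$ is unramified in $K$.
Hence the localization of $R/\p R$ at $\prod_i(c_i^p-c_i)$ is a non-zero finitely
generated ring. Any of its maximal ideals gives the desired $\m$.
\end{proof}

The following proposition should be compared with \cite[Theorem 3.1]{ZH}, where
poles of the characteristic polynomial are considered. We look at the poles of
the matrix of the curvature, which may be present even if the curvature is
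unipotent.

\begin{proposition}\label{isolated}
If $M$ has trivial curvatures, then no element of $\Sing(M)$ is isolated.
\end{proposition}
\begin{proof}
Take a basis as in Lemma \ref{singular} (1). Assume that $\alpha\in\Sing(M)$ is
isolated by $g$. Take $a\in\alpha$ and $n>0$ such that
\begin{align*}
P(A)\cap\alpha\subset\{a,a+1,\dots,a+n-1\}.
\end{align*}
By (\ref{step}), $L_a^-$ has the basis $e$, and $L_a^+$ has the basis $eA_n$.
Since these lattices are different, some entry of $A_n$ or $A_n^{-1}$ has a pole
at $a$. Write this entry as $u/w$ with $u,w\in\C[x]$, where $w$ is monic,
$w(a)=0$ and $u(a)\neq0$.

We take $R$ so that $\Psi_\m=1$ for all $\m$, and so that the following hold:
\begin{itemize}
\item $R$ contains $a$, $P(A)$ and the coefficients of $u$ and $w$;
\item $u(a)$ and $n!$ are units of $R$;
\item the entries of $A^{\pm1}$ belong to $R[x][(x-c)^{-1}\mid c\in P(A)]$.
\end{itemize}
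Let $\O_{\bar a}\subset k(x)$ be the local ring at $\bar a$. For every $\m$, the
function $\bar u/\bar w$ has a pole at $\bar a$, and hence
$\overline{A}_n\notin\GL_d(\O_{\bar a})$.

By Lemma \ref{Chebotarev}, there is $\m$ such that $\bar c-\bar a\notin\Fp$ for
all $c\in P(A)\setminus\alpha$. We have $p>n$. For $n\leq j\leq p-1$, the point
$\bar a+j$ is not the reduction of any element of $P(A)$. Therefore
$\overline{A}(x+j)\in\GL_d(\O_{\bar a})$ for these $j$, and
\begin{align*}
\overline{A}_p=\overline{A}_n\cdot\overline{A}(x+n)\cdots\overline{A}(x+p-1)
\notin\GL_d(\O_{\bar a}).
\end{align*}
This contradicts $\overline{A}_p=1$.
\end{proof}

\subsection{Modules without singular classes}
The next lemma plays the role of Katz's regularity theorem
\cite[Theorem 13.0]{Katz70} for connections.

\begin{lemma}\label{infinity}
If $M$ has trivial curvatures, then there is an $\O_\infty$-lattice
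$L_\infty\subset M$ such that $T(L_\infty)\subset L_\infty$.
\end{lemma}
\begin{proof}
Take $v\in M\setminus\{0\}$. Let $P=T^r+\sum_{i<r}a_iT^i$ $(a_i\in F)$ be the
monic operator of the least order with $Pv=0$. We claim that $\deg a_i\leq0$ for
all $i$.

For almost all $\m$, the vectors $\bar v,\dots,T^{r-1}\bar v$ are linearly
independent, we have $\deg\bar a_i=\deg a_i$, and $(T^p-1)\bar v=0$.
Division in the skew polynomial ring $k(x)[T;\sigma]$ then gives
\begin{align*}
T^p-1=Q\overline{P}
\end{align*}
with $Q$ monic. Define the degree of an operator as the largest degree of its
coefficients. Since $\sigma$ preserves the leading term at $\infty$ of a rational
function, the associated graded ring is the commutative domain $k[x^{\pm1}][T]$.
Hence $\deg Q+\deg\overline{P}=0$. Both degrees are non-negative because the
operators are monic. This proves the claim.

By the claim, $\sum_{i<r}\O_\infty T^iv$ is stable under $T$. We obtain
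$L_\infty$ as the sum of these modules, where $v$ runs over a basis of $M$.
\end{proof}

\begin{proposition}\label{empty}
If $M$ has trivial curvatures and $\Sing(M)=\emptyset$, then $M$ is trivial.
\end{proposition}
\begin{proof}
By Lemma \ref{singular} (1), there is a $\C[x]$-lattice $L$ with $T(L)=L$.
Take $L_\infty$ as in Lemma \ref{infinity}, and put
$W\coloneqq L\cap x^nL_\infty$. This is the space of global sections of a vector
bundle on $\P^1$, and so it is finite dimensional over $\C$. We take $n$ so large
that $W$ spans $M$ over $F$. Since $\sigma(x^n)/x^n$ is a unit of $\O_\infty$,
the map $T$ restricts to a $\C$-linear endomorphism of $W$.

Let $w\in W$ be an eigenvector with the eigenvalue $\lambda$. For almost all
$\m$, we have $\bar w\neq0$ and $\bar w=T^p\bar w=\bar\lambda^p\bar w$, so that
$\bar\lambda=1$. If $\lambda$ were different from $1$, we could assume that
$\lambda-1$ is a unit of $R$, which is absurd. Hence $T_{|W}=\exp(N)$ for a
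nilpotent endomorphism $N$ of $W$. The vectors
\begin{align*}
\sum_{j\geq0}\frac{(-x)^j}{j!}N^jw\qquad(w\in W)
\end{align*}
are fixed by $T$. They span $M$, because $\exp(-xN)$ is an automorphism of
$F\otimes_\C W$.
\end{proof}

\subsection{The curvature group as a kernel}
No assumption on the singularities is made in this subsection. The argument
follows those of Katz \cite{Katz82} and Di Vizio \cite{DV}.
By definition, $\Gal(M)$ acts on each subquotient of a construction of $M$, where
subquotients are taken in the category of difference modules.

\begin{lemma}\label{trivial action}
If such a subquotient $N$ is a trivial difference module, then $\Gal(M)$ acts
trivially on $N$.
\end{lemma}
\begin{proof}
Write $N=N_1/N_2$, and take $v\in N$ with $Tv=v$. The set
\begin{align*}
\{(w,f)\in N_1\oplus F\mid w+N_2=fv\}
\end{align*}
is a difference submodule of a construction. It is therefore stable under
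$\Gal(M)$, which acts trivially on $F=M^{\otimes0}$. Hence $\Gal(M)$ fixes $v$.
\end{proof}

\begin{proposition}\label{kernel}
$\Curv(M)$ is the subgroup of $\Gal(M)$ which acts trivially on all subquotients
of constructions of $M$ having trivial curvatures. In particular, it is normal in
$\Gal(M)$.
\end{proposition}
\begin{proof}
Let $H$ denote the subgroup in the statement. If $N_1/N_2$ has trivial
curvatures, then the subgroup of $\GL(M)$ which stabilizes $N_1$ and $N_2$ and
acts trivially on $N_1/N_2$ contains the curvatures. Hence $\Curv(M)\subset H$.

By Chevalley's theorem, $\Curv(M)$ is the stabilizer in $\GL(M)$ of a line $Fv$
in a construction $N$. Let $W\subset N$ be the difference submodule generated by
$v$. It has a basis $v,Tv,\dots,T^{r-1}v$. For almost all $\m$, we have $p>r$ and
$\Psi_\m\bar v=\lambda\bar v$ for some $\lambda\in k(x)$. Since $\Psi_\m$
commutes with $T$, we obtain
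\begin{align*}
\Psi_\m(T^i\bar v)=\sigma^i(\lambda)\,T^i\bar v\qquad(i\geq0).
\end{align*}
Thus all $\sigma^i(\lambda)$ are eigenvalues of $\Psi_\m$ on $W_k$, and at most
$r$ of them are distinct. As $\sigma$ has the prime order $p>r$ on $k(x)$, we
have $\sigma(\lambda)=\lambda$. Hence $\Psi_\m$ is a scalar on $W_k$.

It follows that the subquotient $W\otimes W^\vee$ of $N\otimes N^\vee$ has
trivial curvatures. Then $H$ acts trivially on it, which means that $H$ acts on
$W$ by scalars. Therefore $H$ stabilizes $Fv$, and $H\subset\Curv(M)$.
\end{proof}

\subsection{End of the proofs}\label{end of proof}

\begin{proof}[Proof of Theorem $\ref{separated theorem}$]
A trivial module has trivial curvatures. Conversely, assume that $M$ has trivial
curvatures. The separated set $\Sing(M)$ has no isolated element by
Proposition \ref{isolated}, so it is empty. Then $M$ is trivial by
Proposition \ref{empty}. This proves (1).

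Let $N$ be a subquotient of a construction of $M$ with trivial curvatures.
By Lemma \ref{singular} (2), $\Sing(N)$ is contained in $\Sing(M)$, and hence is
separated. By (1), $N$ is trivial. Now (2) follows from
Lemma \ref{trivial action} and Proposition \ref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main theorem}$]
If $\Lambda\cap\Qb^g=\Z$, then $g$ isolates every element of every finite subset
of $\Lambda/\Z$. Hence (4) implies (1) and (2) by
Theorem \ref{separated theorem}, and (2) implies (3). It remains to show that
both (1) and (3) fail if (4) fails.

Assume that every $g$ fixes an element of $(\Lambda\cap\Qb)\setminus\Z$.
The stabilizers of algebraic numbers are open, and $\Gal(\Qb/\Q)$ is compact.
Hence there are $a_1,\dots,a_s\in(\Lambda\cap\Qb)\setminus\Z$ such that every $g$
fixes at least one of them. If $\Lambda\cap\Q\neq\Z$, we take $s=1$ and
$a_1\in\Q$. Put
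\begin{align}\label{product}
r\coloneqq\prod_{I\subset\{1,\dots,s\}}
\Bigl(x-\sum_{i\in I}a_i\Bigr)^{(-1)^{|I|}}.
\end{align}
The module $M_r$ of Example \ref{rank one} has singularities in $\Lambda$.
For almost all primes of a Galois number field containing the $a_i$, the
Frobenius element fixes some $a_i$, and then $\bar a_i\in\Fp$. For $i\notin I$,
the factors of (\ref{rank one curvature}) given by $I$ and $I\cup\{i\}$ cancel
each other. Hence $M_r$ has trivial curvatures, and $\Curv(M_r)=\{1\}$.

On the other hand, $\mathrm{div}(M_r)=\prod_i(1-[a_i])$ is not zero. This is
clear if $s=1$. Otherwise $\Lambda/\Z$ is torsion free, and its group ring is a
domain. Hence $M_r$ is not trivial, and (3) fails. Moreover, the modules
$M_r^{\otimes n}$ $(n\in\Z)$ are pairwise non-isomorphic. Every submodule of a
construction is then the direct sum of its isotypic components, on which $\Gm$
acts by scalars. Thus $\Gal(M_r)=\Gm$, and (1) fails.
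\end{proof}

\begin{remark}
Let $A$ be defined over a number field, and assume that $P(A)\subset\Z$.
Then $M$ is trivial as soon as $\Psi_\p=1$ for \textit{infinitely many} primes
$\p$. Indeed, the proofs of Proposition \ref{isolated}, Lemma \ref{infinity} and
Proposition \ref{empty} use the hypothesis only at one maximal ideal of a
sufficiently large $R$. When $P(A)\subset\Z$, Lemma \ref{Chebotarev} is not
needed, and any maximal ideal will do.
\end{remark}

\section{Mellin transforms}

\subsection{Preliminary}\label{Mellin preliminary}
Let $\D_R$ be the $R$-algebra generated by $x$ and $T^{\pm1}$ with the relation
$Tx=(x+1)T$. Putting
\begin{align*}
T=t,\qquad x=-t\del_t,
\end{align*}
we identify $\D\coloneqq\C\otimes_R\D_R$ with the ring of differential operators
on $\Gm$. A finitely generated $\D$-module $\N$ is holonomic if and only if each
of its elements is killed by a non-zero operator. Its \textit{Mellin transform}
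\begin{align*}
\Mel(\N)\coloneqq F\otimes_{\C[x]}\N
\end{align*}
is then a difference module (see \cite{LS}). The restriction $\N_{|U}$ is
obtained by inverting $t-1$. We call it a \textit{connection} if it is finitely
generated over $\C[t^{\pm1},(t-1)^{-1}]$.

A finite presentation of $\N$ defines a $\D_R$-module $\N_R$ for large $R$, and
we put $\N_k\coloneqq k\otimes_R\N_R$. An isomorphism of finitely presented
modules over a filtered union of rings is defined over one of the rings. Hence,
for large $R$, we have
\begin{align}\label{base change}
\Mel(\N)_k\simeq k(x)\otimes_{k[x]}\N_k.
\end{align}
For the same reason, if $\N_{|U}$ is a connection, then its reduction is
$\N_{k|U}$.

In characteristic $p$, the two elements
\begin{align}\label{center}
T^p-1=(t-1)^p,\qquad y=x^p-x=-t^p\del_t^p
\end{align}
are central. The first one acts on (\ref{base change}) as $\Psi_\m-1$. The second
one acts on $\N_{k|U}$ as the $p$-curvature, up to a unit. This relation between
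the two curvatures is the basis of the algorithm in \cite{BCS}. The support of
$\N_k$ over the center is the arithmetic support of Kontsevich \cite{Kon}.

\subsection{Unipotent curvatures}
We will use the following theorem of Katz \cite[Theorem 13.0]{Katz70}: a globally
nilpotent connection on a curve has regular singularities and rational exponents.

\begin{theorem}\label{Mellin theorem}
For a difference module $M$, the following are equivalent.
\begin{enumerate}
\item $\Sing(M)\subset\Q/\Z$, and $M$ has unipotent curvatures.
\item $M\simeq\Mel(\N)$ for a holonomic $\D$-module $\N$ such that $\N_{|U}$ is a
globally nilpotent connection.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). For almost all $\m$, a power $y^i$ kills $\N_{k|U}$. Since $\N_k$ is
finitely generated and the elements (\ref{center}) are central, $y^i(T^p-1)^j$
kills $\N_k$ for some $j$. By (\ref{base change}), $\Psi_\m$ is unipotent.

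Take $w\in\N$. Multiplying the minimal operator of its image in $\C(t)\otimes\N$
on the left by a polynomial in $t$, we obtain
\begin{align*}
P=\sum_{j=j_0}^{j_1}T^jc_j(x),\qquad c_j\in\C[x],\quad c_{j_0}c_{j_1}\neq0,
\end{align*}
such that $Pw=0$. Up to the sign of the variable, $c_{j_0}$ and $c_{j_1}$ are the
indicial polynomials of $P$ at $t=0$ and $t=\infty$. Their roots are rational by
Katz's theorem. Hence the difference module defined by $P$ has singularities in
$\Q$, as we see from its companion matrix. The module $M$ is a quotient of a
finite direct sum of such modules. By Lemma \ref{singular} (2), we obtain (1).

Assume (1). Take a basis $e$ with $P(A)\subset\Q$, and let $\N\subset M$ be the
$\D$-submodule generated by $e$. It is holonomic, and $\Mel(\N)=M$.
Take a monic polynomial $q$ with rational roots such that $q(x)A(x)$ and
$q(x)A(x-1)^{-1}$ are polynomial matrices. For large $R$, the module $\N_R$ is
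generated by $e$, and the relations
\begin{align*}
qTe=e\cdot qA(x),\qquad qT^{-1}e=e\cdot qA(x-1)^{-1}
\end{align*}
hold in it. For almost all $\m$, the polynomial $\bar q$ divides a power of $y$.
Hence $\N_k[y^{-1}]$ is spanned by $e$ over $k[x,y^{-1}]$.
By (\ref{base change}), $e$ is linearly independent, so that $\N_k[y^{-1}]$
embeds in $M_k$. It is therefore killed by $(T^p-1)^d$. It follows that
$y^i(t-1)^{pd}$ kills $\N_k$ for some $i$, and hence
\begin{align}\label{nilpotent}
y^i\,\N_{k|U}=0.
\end{align}
Since $y^i$ is a monic polynomial in $x$, the module $\N_{k|U}$ is finitely
generated over $k[t^{\pm1},(t-1)^{-1}]$.

We shall deduce the same finiteness in characteristic zero. Put
$B\coloneqq R[t^{\pm1},(t-1)^{-1}]$, and filter $\N_{R|U}$ by the submodules
$\sum_{j\leq n}\sum_\ell Bx^je_\ell$ $(n\geq0)$. The graded module
$\bigoplus_n\gr_n$ is finitely generated over a polynomial ring $B[\xi]$.
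By generic freeness, we may assume that it is free over $R$. Then each $\gr_n$ is
a projective $R$-module, and the induced filtration of $\N_{k|U}$ has the graded
pieces $k\otimes_R\gr_n$. Fix one $\m$. By the finiteness proved above,
$k\otimes_R\gr_n=0$ for $n\gg0$. A projective module over the domain $R$ is
torsion free, and becomes free over $R_\m$. Hence $\gr_n=0$ for $n\gg0$.

Thus $\N_{|U}$ is a connection. It is globally nilpotent by (\ref{center}) and
(\ref{nilpotent}).
\end{proof}

\section{Geometric construction of modules with trivial curvatures}

\subsection{Geometric setting}
Let $V$ be a connection of rank $r$ on $\P^1\setminus\{1,-1,\infty\}$. Let $h$ be
the coordinate, and put $\del\coloneqq d/dh$. In a global frame we have
$\nabla_\del=\del+C$, where $C$ is a matrix over $\C[h,(1-h^2)^{-1}]$.
Take $\nu\geq1$ such that the entries of $C$ have poles of order at most $\nu$ at
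$1$, $-1$ and $\infty$. The matrix of the $p$-curvature
$\psi_\m=\nabla_\del^{\,p}$ is the reduction of $C_p$, where
\begin{align*}
C_1=C,\qquad C_{j+1}=\del C_j+CC_j.
\end{align*}
Hence each entry of $\psi_\m$ has at most $3p\nu$ poles on $\P^1$, counted with
multiplicity.

Fix an even integer $n>3\nu+2$, and put
\begin{align*}
\beta\coloneqq1-h^n,\qquad
b\coloneqq\frac{\del\beta}{\beta}=-\frac{nh^{n-1}}{\beta}.
\end{align*}
Let $\V=\C[h,\beta^{-1}]^r$ be the module of sections of $V$ on
$\{\beta\neq0,\infty\}$. It is free of finite rank over $\C[\beta^{\pm1}]$.
Therefore $\C[x]\otimes_\C\V$ is a free $\D$-module of finite rank for the action
\begin{align*}
T(f\otimes v)\coloneqq\sigma(f)\otimes\beta v.
\end{align*}
The operator $\delta\coloneqq\nabla_\del+xb$ commutes with $x$ and $T$. It is
injective, as we see from the terms of the highest degree in $x$. Hence its
cokernel is a torsion $\D$-module, and so is holonomic.

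\begin{definition}
We set
\begin{align*}
\N(V)\coloneqq\Cok\bigl[\C[x]\otimes\V\xrightarrow{\ \delta\ }\C[x]\otimes\V\bigr],
\qquad M(V)\coloneqq\Mel(\N(V)).
\end{align*}
\end{definition}

The module $M(V)$ is the first de Rham cohomology group of $V$ twisted by
$\beta^x$, equipped with the usual shift operator (cf.\ \cite{LS}).

Over $U$, the function $h$ is invertible, and so is $b$. Then $v\mapsto[bv]$
identifies $\V[h^{-1}]$ with $\N(V)_{|U}$, in such a way that $t$ acts as $\beta$
and $x$ acts as $-b^{-1}\nabla_\del$. In other words,
\begin{align}\label{push}
\N(V)_{|U}\simeq\beta_*V,
\end{align}
where $\beta$ is regarded as a finite \'etale covering of $U$.

\subsection{Computation of the curvatures}

\begin{theorem}\label{construction theorem}
For almost all $\m$, the curvature $\Psi_\m$ of $M(V)$ is the identity if and only
if $\psi_\m=0$. If $\psi_\m=0$ for almost all $\m$, then
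$\Sing(M(V))\subset\Q/\Z$.
\end{theorem}
\begin{proof}
The vanishing of the $p$-curvature is preserved by finite \'etale direct images.
Hence the second assertion follows from (\ref{push}) and
Theorem \ref{Mellin theorem}.

For the first assertion, we may assume that $n$ is a unit of $R$. Put
$\W\coloneqq k(x)\otimes_k\V_k$. By (\ref{base change}), we have
$M(V)_k=\W/\delta\W$. On this space, $\Psi_\m-1$ is the multiplication by
$\beta^p-1=-h^{np}$. By Jacobson's formula, we have
$\delta^p=\psi_\m+x^pb^p+x\,\del^{p-1}b$. Since $b$ is a logarithmic derivative,
we have $\del^{p-1}b=-b^p$. Hence
\begin{align}\label{delta p}
\delta^p=\psi_\m+yb^p.
\end{align}

If $\psi_\m=0$, then $\delta\W\supset\delta^p\W=h^{(n-1)p}\W\supset h^{np}\W$.
This implies $\Psi_\m=1$.

Conversely, assume that $\Psi_\m=1$, that is, $h^{np}\W\subset\delta\W$. We first
show that
\begin{align}\label{stronger}
h^{np}\W\subset\delta^p\W.
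\end{align}
By (\ref{delta p}), both $\delta$ and $h$ act on $Q\coloneqq\W/\delta^p\W$, and
$[\delta,h]=1$. The subspace $Q'\coloneqq h^{np}Q$ is stable under these
operators. Since $Q'\subset\delta Q$, we have $\delta^{p-1}=0$ on $Q'$. Taking
the commutator with $h$ repeatedly, we obtain $(p-1)!=0$ on $Q'$. Hence $Q'=0$,
which is (\ref{stronger}).

By (\ref{delta p}) and (\ref{stronger}), there is a matrix $Z$ over
$k(x)\otimes_kk[h,\beta^{-1}]$ such that $(\psi_\m+yb^p)Z=h^{np}$. Its expansion
in $k(h)((x^{-1}))$ is
\begin{align*}
Z=h^{np}b^{-p}y^{-1}-h^{np}b^{-2p}\psi_\m\,y^{-2}+O(x^{-3p}).
\end{align*}
The coefficients of all powers of $x$ in $Z$ are regular at $h=0$. The same is
true for the first term on the right hand side. Comparing the coefficients of
$x^{-2p}$, we see that $h^{np}b^{-2p}\psi_\m$ is regular at $h=0$.
Hence each entry of $\psi_\m$ vanishes at $h=0$ to the order at least
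$p(n-2)>3p\nu$. Since it has at most $3p\nu$ poles, it is zero.
\end{proof}

\subsection{Relation to Grothendieck's conjecture}
We call a connection \textit{finite} if its differential Galois group is finite.
We will use the following theorem of the Chudnovskys, Andr\'e and Bost
(see \cite{Andre04}, \cite{Bost}): a connection over $\Qb$ is finite if almost all
of its $p$-curvatures vanish and the identity component of its differential
Galois group is solvable.

\begin{corollary}\label{classical}
Assume that $V$ is defined over $\Qb$ and that $\psi_\m=0$ for almost all $\m$.
Then $V$ is finite if and only if $M(V)\simeq\Mel(\N')$ for a holonomic
$\D$-module $\N'$ such that $\N'_{|U}$ is a finite connection.
\end{corollary}
\begin{proof}
If $V$ is finite, we can take $\N'=\N(V)$ by (\ref{push}).

For the converse, note that $\Mel$ is a localization. It is exact, and it sends a
simple module $\N$ to zero or to a simple difference module. In the first case,
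$x$ has an eigenvector in $\N$, and $\N\simeq\D/\D(x-a)$ is a connection of rank
one. In the second case, $\N$ embeds in $\Mel(\N)$ and meets each of its non-zero
$\D$-submodules, so that $\N$ is determined by $\Mel(\N)$.

Hence, if $M(V)\simeq\Mel(\N')$, each composition factor of $\N(V)$ is a
connection of rank one or a composition factor of $\N'$. By (\ref{push}), the
identity component of the differential Galois group of $\beta_*V$ is solvable.
By the theorem recalled above, $\beta_*V$ is finite. Since the restriction of $V$
to $\beta^{-1}(U)$ is a quotient of $\beta^*\beta_*V$, the connection $V$ is
finite.
\end{proof}

\subsection{Examples}\label{examples}
We conclude with examples of rank one and of rank two.

\subsubsection{Quotients of gamma functions}
We continue Example \ref{rank one}. Every element of $\Gal(\Qb/\Q)$ fixes one of
$\sqrt2$, $\sqrt3$ and $\sqrt6$. For these three numbers, (\ref{product}) gives a
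non-trivial module with trivial curvatures. No two of its eight singular classes
differ by a rational number. Hence condition (4) in Theorem \ref{main theorem}
cannot be weakened to $\Lambda\cap\Q=\Z$.

The condition on the singularities cannot be replaced by congruences modulo
higher powers of all primes, either. Put
\begin{align*}
r_{u,v}\coloneqq\frac{x(x+u+v)}{(x+u)(x+v)}.
\end{align*}
This function is of the form $\sigma(f)/f$ if $u$ or $v$ is an integer. For each
prime $p$, one of $1/2$ and $1/3$ is a $p$-adic limit of integers. Hence
$r_{1/2,1/3}$ is a limit of such quotients for the $p$-adic Gauss norm, for
\textit{every} $p$. Nevertheless, the corresponding module has a non-zero
divisor, and so is not trivial.

\subsubsection{An irreducible module of rank two}
Take $c\in\Q$ with $2c\notin\Z$, and put
\begin{align*}
B(s)\coloneqq\begin{pmatrix}0&1\\1&2c/s\end{pmatrix},\qquad
A(x)\coloneqq B(2x)B(2x+1)=
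\begin{pmatrix}1&0\\ \frac{c}{x}&1\end{pmatrix}
\begin{pmatrix}1&\frac{c}{x+1/2}\\0&1\end{pmatrix}.
\end{align*}
The case $c=1/3$ is the example in \S\ref{Intro geometric}.

\begin{proposition}
The difference module given by $A$ is irreducible. Its curvature is the identity
at every odd prime which does not divide the denominator of $c$.
\end{proposition}
\begin{proof}
Let $p$ be such a prime. The operator
\begin{align*}
J(s)\longmapsto s\bigl(J(s+2)-J(s)\bigr)-2cJ(s+1)
\end{align*}
acts on the polynomials over $\Fp$ of degree less than $p$. It is triangular with
the diagonal entries $2(j-c)$ $(0\leq j<p)$, and hence kills some $J\neq0$.
The row vector $Y=(J(s),J(s+1))$ satisfies $Y(s+1)=Y(s)B(s)$, so that
$Y=Y\overline{B}_p$. Since $\det\overline{B}_p=-1$, the eigenvalues of
$\overline{B}_p$ are $1$ and $-1$. Therefore
$\overline{A}_p(x)=\overline{B}_p(2x)^2=1$.

Assume that there is a submodule of rank one. Then
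\begin{align*}
A(x)v(x+1)=\rho(x)v(x)
\end{align*}
for some $\rho\in F^\times$ and a column vector $v$ of coprime polynomials.
The zeros and the poles of $\rho$ in $\C$ are contained in $\{0,-1/2\}$. As
$A(\infty)=1$, we have $\rho(\infty)=1$. Hence $\rho=(1+1/(2x))^j$ for some
$j\in\Z$. Let $x^mv_0$ be the leading term of $v$. Comparing the coefficients of
$x^{m-1}$, we obtain
\begin{align*}
c\begin{pmatrix}0&1\\1&0\end{pmatrix}v_0=\Bigl(\frac j2-m\Bigr)v_0.
\end{align*}
This implies $2c\in\Z$, which is a contradiction.
\end{proof}

\end{document}
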